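# ℓ-complexes of Sobolev spaces of tensor fields on weakly Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gopalakrishnan, Hu and Schöberl arranged $H^{-1}$-based spaces of matrix fields in a 2-complex and proved regular decompositions and a duality theorem for them in three dimensions. We extend these results to every dimension, every Young symmetry type, every Sobolev index $s\in\mathbb R$ and every exponent $1<p<\infty$. The domain may have any topology, need only be weakly Lipschitz, and may carry boundary conditions on part of its boundary. We show that the decompositions can be neither shortened nor made smoother. We also compute the cohomology of every arrow in the diagram from relative Betti numbers. All results follow from one homotopy formula.

## 1. Introduction

Finite element exterior calculus relies on a few facts about the Sobolev spaces of the de Rham complex. Their elements split into smoother pieces, smooth fields are dense, and the differential operators have closed ranges whose defects are topological. Matrix-valued elements with $nn$-, $nt$- or $tt$-continuity call for the same facts in spaces with weak second-order regularity.

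Gopalakrishnan, Hu and Schöberl [10] identified such spaces, $H_{\rm cc}$, $H_{\rm cd}$ and $H_{\rm dd}$, and placed them in a commuting diagram whose paths are 2-complexes. They proved regular decompositions, constructed right inverses, and showed that the diagrams with and without boundary conditions are dual [10, Theorems 3.4, 3.7, 3.10, 3.21 and 5.4]. Their domain is a three-dimensional Lipschitz domain of trivial topology, their spaces are built on $H^{-1}$, and boundary conditions hold everywhere or nowhere. They mention higher dimensions and other Sobolev indices as possible extensions.

This paper removes all of these restrictions. Two examples show what is gained.

**Example 1.** An elastic body is typically clamped on one part of its boundary and free on the rest. It may have holes, and it may be a polyhedron like the crossed bricks, whose boundary is not locally a graph. We obtain the duality between $H_{\rm cc}$ and $H_{\rm dd}$ for such bodies, and we count the compatible strains that do not come from a displacement.

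**Example 2.** The decompositions of $H_{\rm cc}$ and $H_{\rm dd}$ in [10] have three terms. For $H_{\rm cd}$ the authors remark that they could only find one with four:
$$\tau=\tau_0+\operatorname{curl}g+\top\operatorname{dev}\operatorname{grad}q+\operatorname{curl}\operatorname{def}u,\qquad \tau_0,g,q,u\in H^1 .$$
We prove that all four are needed. The counts $3,4,3$ are values of the general formula (1.3).

### 1.1. Preliminaries and spaces

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and open. Let $\Gamma\subset\partial\Omega$ be relatively open, possibly empty, and put $\Gamma'=\partial\Omega\setminus\overline\Gamma$. We assume that $(\Omega,\Gamma)$ is a *weakly Lipschitz pair*. This means that every point of $\overline\Omega$ has a neighborhood $U$ with a bi-Lipschitz map $\Phi$ onto an open axis-parallel cube such that, within $U$,
$$\Omega=\{\Phi_1<0<\Phi_n\},\qquad \Gamma=\{\Phi_1<0=\Phi_n\},\qquad \Gamma'=\{\Phi_1=0<\Phi_n\}.\tag{1.1}$$
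A bi-Lipschitz map of the plane takes a quadrant to a half-plane, so this is the usual notion [9, 14]. The pair $(\Omega,\Gamma')$ is then also weakly Lipschitz. We write $b_k=\dim H_k(\overline\Omega,\overline\Gamma;\mathbb R)$ for the relative Betti numbers.

Let $\mathcal D_\Gamma$ consist of the restrictions to $\Omega$ of functions in $C_c^\infty(\mathbb R^n\setminus\overline\Gamma)$. Let $1<p<\infty$ and $1/p+1/p'=1$. For integers $k\ge0$, let $H^{k,p}_\Gamma$ be the closure of $\mathcal D_\Gamma$ in $W^{k,p}(\Omega)$, and set $H^{-k,p}_\Gamma=(H^{k,p'}_{\Gamma'})^*$. For other real $s$, define $H^{s,p}_\Gamma$ by complex interpolation between consecutive integers. We abbreviate this space to $H^s$. For $p=2$, the choices $\Gamma=\partial\Omega$ and $\Gamma=\emptyset$ give the two scales of [10].

The space $\mathcal D_\Gamma$ is dense in each $H^s$, and $(H^{s,p}_\Gamma)^*=H^{-s,p'}_{\Gamma'}$ by the duality theorem for complex interpolation [3, §4.5]. The product of a function in $\mathcal D_\Gamma$ and one in $\mathcal D_{\Gamma'}$ has compact support in $\Omega$. Derivatives may therefore be defined by transposition against $\mathcal D_{\Gamma'}$, and $\partial_i:H^{s+1}\to H^s$ is bounded.

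For integers $k$, the Rellich and Sobolev theorems and their duals show that $H^{k+1}\subset H^k$ is compact and that $H^{k+2n,p}_\Gamma\subset H_\Gamma^{k,\tilde p}$ for all $p,\tilde p\in(1,\infty)$. In particular $X=\bigcup_sH^{s,2}_\Gamma$ contains all these spaces.

### 1.2. A diagram indexed by partitions

A partition is an integer vector $\lambda_1\ge\dots\ge\lambda_n\ge0$, and $|\lambda|=\sum_i\lambda_i$. Let $E_\lambda$ be the irreducible $GL_n$-module of covariant tensors with Young symmetry $\lambda$. We write $\lambda\le\mu$ for the componentwise order, and
$$\lambda\prec\mu\quad\text{if}\quad \mu_1\ge\lambda_1\ge\mu_2\ge\lambda_2\ge\dots\ge\mu_n\ge\lambda_n .$$
This relation is reflexive but not transitive. For $\lambda\prec\mu$ there is an equivariant constant-coefficient operator $d^\mu_\lambda$ from $E_\lambda$-valued to $E_\mu$-valued fields. It has order $|\mu|-|\lambda|$ and is unique up to a factor (Lemma 2.1). We call these operators *arrows*.

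Fix $\ell\ge1$ and let $\mathbb Y$ be the set of partitions with $\lambda_1\le\ell$. Unless stated otherwise, all vertices are taken in $\mathbb Y$. The spaces of our diagram, with their graph norms, are
$$\mathcal H^{s}_\lambda=\mathcal H^{s,p}_{\Gamma,\lambda}=\{u\in H^s\otimes E_\lambda:\ d^\mu_\lambda u\in H^s\otimes E_\mu\ \text{ for all }\mu\succ\lambda\}.\tag{1.2}$$
For $\ell=1$ this is the de Rham complex. For $(n,\ell,s,p)=(3,2,-1,2)$ it is the diagram of [10], up to constant factors and transposition, and before moment conditions are imposed:

| $\lambda$ | 000 | 100 | 110 | 111 | 200 | 210 | 220 | 211 | 221 | 222 |
|---|---|---|---|---|---|---|---|---|---|---|
| space | $H^1$ | $H({\rm curl})$ | $H({\rm div})$ | $L_2$ | $H_{\rm cc}$ | $H_{\rm cd}$ | $H_{\rm dd}$ | $H^{-1}({\rm curl})$ | $H^{-1}({\rm div})$ | $H^{-1}$ |

The first four entries are justified in Remark 4.3.

Set $\lambda^*=(\ell-\lambda_n,\dots,\ell-\lambda_1)$ and
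$$\mathcal B(\lambda)=\{\beta\prec\lambda:\beta_n=0\},\qquad \#\mathcal B(\lambda)=\prod_{i<n}(\lambda_i-\lambda_{i+1}+1).\tag{1.3}$$
Given $\nu\prec\lambda$, call $u\in\mathcal H^s_\lambda$ *compatible* if $d^\mu_\lambda u=0$ for every $\mu\succ\lambda$ with $\nu\not\prec\mu$. The range of $d^\lambda_\nu$ consists of compatible fields. We call the quotient of the compatible fields by this range the *defect* of the arrow.

Finally, let $m_k(\nu,\lambda)=\sum_\rho\dim E_\rho$, summed over the partitions $\rho$ with
$$\lambda_{i+1}-1\le\rho_i\le\nu_i-1\ \ (i<k),\qquad \nu_k\le\rho_k\le\lambda_k-1,\qquad \lambda_i\le\rho_i\le\nu_{i-1}\ \ (i>k).\tag{1.4}$$

**Theorem 1.1.** *Let $(\Omega,\Gamma)$ be a weakly Lipschitz pair in $\mathbb R^n$. Let $\ell\ge1$, $s\in\mathbb R$, $1<p<\infty$ and $\lambda\in\mathbb Y$.*

1. *There are bounded operators $S_\beta:\mathcal H^s_\lambda\to H^{s+\ell}\otimes E_\beta$ and a bounded finite-rank operator $\Pi:\mathcal H^s_\lambda\to H^{s+\ell}\otimes E_\lambda$, which may be taken to be zero if $\lambda_n=0$, such that*
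$$u=\sum_{\beta\in\mathcal B(\lambda)}d^\lambda_\beta S_\beta u+\Pi u,\qquad u\in\mathcal H^s_\lambda .$$
*The space $\mathcal D_\Gamma\otimes E_\lambda$ is dense in $\mathcal H^s_\lambda$.*
2. *No term of the sum can be omitted, and no $S_\beta$ can be chosen with values in $H^{s+\ell+\epsilon}\otimes E_\beta$ for any $\epsilon>0$.*
3. *Every arrow $d^\lambda_\nu:\mathcal H^s_\nu\to\mathcal H^s_\lambda$ has closed range and a bounded right inverse on that range. Its defect has dimension $\sum_{k=1}^n b_k\,m_k(\nu,\lambda)$.*
4. *The identity $(\mathcal H^{s,p}_{\Gamma,\lambda})^*=\mathcal H^{-s-\ell,\,p'}_{\Gamma',\lambda^*}$ holds with equivalent norms.*

Parts 1, 2 and 4 are proved more generally, for graph spaces in which each derivative has its own Sobolev index.

We now compare with earlier work. The algebraic diagram is Olver's [17]; see also [20], and [7] for $N$-complexes of smooth tensor fields. Costabel and McIntosh [6] constructed homotopies for the de Rham complex on strongly Lipschitz domains, for all $s$, with full or no boundary conditions. Licht's recent extension operators [15] are also set on such domains. The BGG construction [1, 4, 5] carries the results of [6] to individual complexes in the diagram, in any dimension and topology.

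For partial boundary conditions, Pauly and Schomburg [18] treat the de Rham, elasticity and biharmonic complexes on strongly Lipschitz pairs with $p=2$ and integers $s\ge0$. A cohomology count for planar elasticity appears in [2]. On weakly Lipschitz pairs, the $L_2$ de Rham theory is developed in [9], and smooth forms are shown to be dense in [14].

To our knowledge, Theorem 1.1 is new for $\ell\ge2$ outside the setting of [10] and the individual complexes just mentioned. Its full range of $s$ on weakly Lipschitz pairs appears to be new even for $\ell=1$. One feature of [6] is not retained: our operators depend on an upper bound for $|s|$.

### 1.3. Outline

Section 2 contains the algebra. Section 3 constructs a homotopy for the de Rham complex and transfers it to the whole diagram. Regular decompositions, their optimality and right inverses follow in Section 4. Section 5 computes the defects, and Section 6 proves duality.

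## 2. Commutativity, ℓ-complex properties, and jets

This section constructs the arrows and a resolution of the diagram by differential forms. We use Pieri's rule: the $E_\lambda$-valued polynomials decompose under $GL_n$ as $\bigoplus_{\rho\succ\lambda}E_\rho$, with no bound on $\rho_1$, and $E_\rho$ occurs in degree $|\rho|-|\lambda|$. This rule gives the uniqueness of the arrows.

The first lemma is essentially due to Olver [17] (see [20, Lemma 1.6]). We include a proof in order to fix a commuting normalization.

**Lemma 2.1.** *For arbitrary partitions $\lambda\prec\mu$, nonzero arrows can be chosen so that $d_\lambda^\lambda=1$ and, whenever $\lambda\prec\mu\prec\tau$,*
$$d^\tau_\mu d^\mu_\lambda=\begin{cases}d^\tau_\lambda&\text{if }\lambda\prec\tau,\\0&\text{otherwise.}\end{cases}\tag{2.1}$$

*Proof.* The dual $E_\lambda^*$ has a Gelfand–Tsetlin basis $v_\Lambda$, indexed by the interlacing patterns $\Lambda$ with top row $\lambda$. Let $\gamma$ denote the row below $\lambda$. Regard $E_\lambda^*$ as a summand of the $\mathfrak{gl}_{n+1}$-module of highest weight $(\lambda,0)$, and let $e_{ab}$ be the matrix units. By [16, Theorem 2.3],
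$$e_{n+1,n}\,v_\Lambda=\sum_{i=1}^n\frac{\prod_{j<n}(\lambda_i-\gamma_j-i+j)}{\prod_{j\ne i}(\lambda_i-\lambda_j-i+j)}\;v_{\Lambda-e_i}.$$
Here $\Lambda-e_i$ has $\lambda_i$ lowered by one, and the vector is zero unless this is a pattern with nonnegative entries.

Let $\sigma_i(\xi):E_\lambda^*\to E^*_{\lambda-e_i}$ be the corresponding component of $\sum_j\xi_je_{n+1,j}$, multiplied by the $i$th denominator. Set it to zero if $\lambda-e_i$ is not a partition. It is equivariant in the covector $\xi$.

At $\xi=e_n$, the map $\sigma_i$ sends $v_\Lambda$ to a multiple of $v_{\Lambda-e_i}$. The factor depends only on $i$, $\lambda_i$ and $\gamma$, and it is nonzero whenever $\Lambda-e_i$ is a pattern. Hence the $\sigma_i(e_n)$ commute. Moreover, for $\lambda\le\mu$, the product $\prod_i\sigma_i(e_n)^{\mu_i-\lambda_i}$ is nonzero on $E_\mu^*$ exactly when some $\gamma$ interlaces both $\lambda$ and $\mu$, that is, when $\lambda\prec\mu$.

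By equivariance, both statements hold for every $\xi\ne0$. We take for $d^\mu_\lambda$ the operator whose symbol is the transpose of this product. ∎

**Theorem 2.2.** *The arrows $d_\lambda^\mu:\mathcal H^s_\lambda\to\mathcal H^s_\mu$ are bounded and form a commuting diagram. Any composition of $\ell+1$ arrows of positive order vanishes.*

*Proof.* Boundedness and commutativity follow from (2.1). For the last claim, note that $\lambda\prec\mu$ implies $|\mu|-|\lambda|\le\mu_1\le\ell$. ∎

By a *diagram* we now mean any family of vector spaces $(Y_\lambda)_{\lambda\in\mathbb Y}$ with maps satisfying (2.1). A *morphism* is a family of linear maps that commutes with the arrows. For $\alpha\prec\omega$, the *box* $[\alpha,\omega]$ is the diagram with $\mathbb R$ at each $\lambda$ with $\alpha\le\lambda\le\omega$, identity maps between these, and zero elsewhere.

If $\beta_n=0$, put $\beta^+=(\ell,\beta_1,\dots,\beta_{n-1})$ and call $[\beta,\beta^+]$ a *full box*. Then $|\beta^+|=|\beta|+\ell$, and
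$$\beta\prec\lambda\iff\beta\le\lambda\le\beta^+\iff\lambda\prec\beta^+.\tag{2.2}$$
The relations (2.1) are those of Iyama's higher Auslander algebras of type A [11], whose projective-injective modules are the full boxes. We use this picture only as a guide.

Given two diagrams and arbitrary linear maps $Q_\beta:Y_{\beta^+}\to Y'_\beta$ for $\beta_n=0$, define
$$[Q]_\lambda=\sum_{\beta\in\mathcal B(\lambda)}d^\lambda_\beta\,Q_\beta\,d^{\beta^+}_\lambda .$$
This generalizes $dh+hd$, much as Kapranov's homotopies of $N$-complexes do [13]. It is a morphism: by (2.1) and (2.2), both $d^\mu_\lambda[Q]_\lambda$ and $[Q]_\mu d^\mu_\lambda$ equal the sum of $d^\mu_\beta Q_\beta d^{\beta^+}_\lambda$ over $\mathcal B(\lambda)\cap\mathcal B(\mu)$.

For morphisms $F$ we have $F[Q]=[FQ]$ and $[Q]F=[QF]$. The identity of a full box is $[Q]$ with a single nonzero entry $Q_\beta=1$.

From now on let $Y_\lambda=X\otimes E_\lambda$. We resolve $Y$ by a form of Spencer's jet complex [22]. Let $J^k_\lambda$ consist of the polynomials $\sum_\alpha u_\alpha z^\alpha$ in a new variable $z\in\mathbb R^n$, with coefficients $u_\alpha\in X\otimes E_\lambda\otimes\Lambda^k$, in which every term has *weight* $|\alpha|+|\lambda|+k\le n\ell$. Terms of higher weight are discarded whenever they arise. Give $Y_\lambda$ the weight $|\lambda|$.

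Each $J^k$ is a diagram, with the arrows acting in $z$. Put
$$d_x=\sum_i dx_i\wedge\partial_{x_i},\qquad d_z=\sum_i dx_i\wedge\partial_{z_i},\qquad \delta=d_z-d_x .$$
Let $\delta:Y\to J^0$ be the Taylor map $u\mapsto e^{z\cdot\partial_x}u$. For a partition $\rho$ with $\rho_1<\ell$, let $B^0_\rho$ be the box $\{\lambda:\lambda\prec\rho\}$. Set $\mathcal N=\bigoplus_{\rho_1<\ell}B^0_\rho\otimes E_\rho$.

**Lemma 2.3.**

(a) *The sequence $0\to Y\to J^0\to\dots\to J^n\to0$ is a complex of diagrams. At each vertex there is a map $\eta$ with $\delta\eta+\eta\delta=1$, whose block from weight $w$ to weight $w'$ is a differential operator of order $w'-w$, and is zero if $w'<w$.*

(b) *Each $J^k$ is the direct sum of $J^k_{\mathcal N}=\mathcal N\otimes X\otimes\Lambda^k$ and finitely many full boxes tensored with vector spaces. The splitting respects weights, and $J^\bullet_{\mathcal N}$ is a subcomplex on which no term is ever discarded.*

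*Proof.* (a) The maps $\delta$ intertwine differentiation in $x$ on $Y$ with differentiation in $z$ on $J^\bullet$, so they are morphisms. The automorphism $e^{z\cdot\partial_x}$ of $J^\bullet_\lambda$ satisfies $\delta e^{z\cdot\partial_x}=e^{z\cdot\partial_x}d_z$. The operator $d_z$ preserves weights. The polynomial de Rham complex, augmented by the constants, has the weight-preserving Koszul contraction. Conjugating that contraction gives $\eta$.

(b) By Pieri's rule and Schur's lemma, the map $u\mapsto((d^\rho_\lambda u)(0))_\rho$ is an isomorphism from the $E_\lambda$-valued polynomials onto $\bigoplus_{\rho\succ\lambda}E_\rho$. By (2.1), it turns each arrow into the identity on the summands common to its two ends, and into zero on the others.

Thus each $\rho$ contributes $E_\rho\otimes X\otimes\Lambda^k$, of weight $|\rho|+k$, at the vertices $\lambda\in\mathbb Y$ with $\lambda\prec\rho$. If $\rho_1\ge\ell$, this set of vertices is empty or is the full box with $\beta=(\rho_2,\dots,\rho_n,0)$. If $\rho_1<\ell$, it is $B^0_\rho$, and $|\rho|+k\le n\ell$. By Pieri's rule again, $\partial_{z_i}$ maps the summand $E_\rho$ into summands $E_{\rho-e_j}$. Hence it preserves $\mathcal N$. ∎

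## 3. A homotopy formula

Fix a large integer $N$. An operator has *order* $m$ if it is bounded from $H^{s,p}_\Gamma$ to $H^{s-m,p}_\Gamma$, componentwise, for all $|s|\le N$ and $1<p<\infty$. The finitely many compositions below shorten the range of $s$ by an amount that depends only on $n$ and $\ell$. Since $N$ is arbitrary, we do not track this loss.

### 3.1. The de Rham complex

We combine shifted commuting mollifiers, as in [14, 21], with one-sided kernels having vanishing moments, as in [19]. A shift along a bi-Lipschitz chart destroys the moments. The task is to restore them while keeping both the supports and the homotopy identity.

Fix a chart (1.1) and a compact set $U_0\subset U$. Put $q=2N+2$ and $t_j=2^{-j}t_0$, with $t_0>0$ small. Consider families $(A_j)_{j\ge0}$ of integral operators on forms on $\mathbb R^n$, with smooth kernels.

- The family has *class* $m$ if $A_j(x,y)=0$ for $|x-y|>Ct_j$ and $|\partial^\alpha_{x,y}A_j(x,y)|\le C_\alpha t_j^{m-n-|\alpha|}$.
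- It *cancels* if each $A_j$ and its transpose annihilate polynomials of degree at most $q$.
- An operator is *causal* if $\Phi_1(x)>\Phi_1(y)$ and $\Phi_n(x)>\Phi_n(y)$ at every point $(x,y)\in U_0\times U_0$ of the support of its kernel.

Classes add under composition. Composition with $d$, on either side, lowers the class by one and preserves cancellation and causality.

**Lemma 3.1.** *If $(A_j)$ has class $1$ and cancels, then $\sum_jA_j$ converges strongly as an operator from $H^{s,p}(\mathbb R^n)$ to $H^{s+1,p}(\mathbb R^n)$, for $|s|\le N$.*

*Proof.* This is the usual almost-orthogonality argument [8]. Let $\Delta_i$, $i\ge0$, be Littlewood–Paley operators and let $\mathsf M$ be the maximal operator. Taylor expansion of the coarser kernel against the moments of the finer one gives
$$|\Delta_iA_jv|+|A_j\Delta_iv|\lesssim2^{-j}2^{-(q+1)|i-j|}\,\mathsf Mv.$$
Write $f=\sum_l\Delta_lf_l$, where $f_l$ is a slightly wider Littlewood–Paley piece of $f$. Each of the two estimates bounds $\Delta_iA_j\Delta_lf_l$. Their geometric mean gives
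$$2^{i(s+1)}|\Delta_iA_j\Delta_lf_l|\lesssim2^{-(|i-j|+|j-l|)/2}\,\mathsf M\mathsf M(2^{ls}f_l).$$
Now sum over $j$ and $l$, take the $\ell^2$ norm in $i$, and apply the Fefferman–Stein inequality. The tails in $j$ tend to zero by dominated convergence. ∎

**Lemma 3.2.** *For small $t_0$ there are a causal, cancelling family $(h_j)$ of class $1$ and a causal family $(\widetilde T_j)$ of class $0$ such that $h=\sum_jh_j$ satisfies $dh+hd=1-\widetilde T_0$. The support constant $C$ does not depend on $t_0$.*

*Proof.* *Step 1. A smooth shift.* Take $\zeta\in C_c^\infty(U)$ equal to one near $U_0$. For small $t\ge0$, the field
$$\zeta(x)\big(\Phi^{-1}(\Phi(x)-te_1-te_n)-x\big)$$
is Lipschitz in $(x,t)$ and of size $O(t)$. Mollify it in both variables at scale $\varepsilon t$. The result $a(x,t)$ differs from it by $O(\varepsilon t)$ and satisfies $|\partial_{x,t}^\alpha a|\le C_\alpha t^{1-|\alpha|}$. Fix $\varepsilon$ so small that, for $x$ near $U_0$,
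$$|y-x-a(x,t)|\le\varepsilon t\ \Longrightarrow\ \Phi_i(x)-\Phi_i(y)\ge t/2\quad(i=1,n).\tag{3.1}$$
Also fix a smooth function $\varphi$, supported in the unit ball, with integral one and with vanishing moments of orders $1,\dots,q+1$.

*Step 2. Restoring moments.* We claim that for each family $(A_j)$ of class $m$ there is a cancelling family $(\widetilde A_j)$ of class $m$ such that $A_j-\widetilde A_j$ is causal.

Let $\operatorname{Tay}_yu$ be the Taylor polynomial of $u$ of degree $q$ at $y$. For a constant $\kappa\ge1$, put
$$R_ju(x)=(\varepsilon t_j)^{-n}\int\varphi\Big(\frac{y-x-a(x,\kappa t_j)}{\varepsilon t_j}\Big)(\operatorname{Tay}_yu)(x)\,dy .$$
This operator reproduces polynomials of degree at most $q$. Integration by parts shows that the family has class $0$. By (3.1), $\Phi_i(x)-\Phi_i(y)\ge\kappa t_j/2$ on the support of its kernel. Since $A_j$ moves supports by at most $Ct_j$, the product $A_jR_j$ is causal for large $\kappa$.

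Repeat the construction with the opposite shift and a constant $\kappa'$, and let $R'_j$ be the transpose of the resulting operator. In the same way, $R_j'A_j(1-R_j)$ is causal once $\kappa'$ is large compared with $\kappa$. The family $\widetilde A_j=(1-R_j')A_j(1-R_j)$ cancels, and
$$A_j-\widetilde A_j=A_jR_j+R'_jA_j(1-R_j).$$
This proves the claim. The constants $\kappa,\kappa'$ are chosen before $t_0$.

*Step 3. Two-parameter smoothing.* Pull a form $u$ back by the map
$$(t,\theta,x)\mapsto x+\theta a(x,t)+\varepsilon tz,\qquad 0\le\theta\le1,$$
and average over $z$ against $\varphi$. Write the result as
$$Tu+dt\wedge Qu+d\theta\wedge Lu+dt\wedge d\theta\wedge Vu .$$
Pullback commutes with the exterior derivative, so
$$\partial_tT=dQ+Qd,\qquad\partial_\theta T=dL+Ld,\qquad\partial_\theta Q=\partial_tL+dV-Vd .$$
Define
$$T^\theta_j=T|_{t=t_j},\qquad Q_j^\theta=\int_{t_{j+1}}^{t_j}Q\,dt,\qquad L_j=\int_0^1L|_{t=t_j}\,d\theta,\qquad V_j=\int_0^1\!\!\int_{t_{j+1}}^{t_j}V\,dt\,d\theta .$$
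Integrating the three identities gives
$$T_j^0-T^0_{j+1}=dQ^0_j+Q^0_jd,\qquad T^1_j-T^0_j=dL_j+L_jd,\tag{3.2}$$
$$Q^1_j-Q^0_j=L_j-L_{j+1}+dV_j-V_jd.\tag{3.3}$$

To read off the kernels, substitute $y=x+\theta a+\varepsilon tz$. The derivatives of this map in $x$ and $t$ are $O(1)$, and its derivative in $\theta$ is $O(t)$. Hence $T^\theta_j$ has class $0$, the families $Q^\theta_j$ and $L_j$ have class $1$, and $V_j$ has class $2$.

By (3.1), $T^1_j$ and $Q^1_j$ are causal. The family $Q^0_j$ cancels, because it is an integral in $t$ of the convolutions $u\mapsto\varepsilon\int\varphi(z)\,z\lrcorner\, u(\cdot+\varepsilon tz)\,dz$.

*Step 4. Conclusion.* Using Step 2, put
$$h_j=-\big(Q_j^0+\widetilde L_j-\widetilde L_{j+1}+d\widetilde V_j-\widetilde V_jd\big),\qquad\widetilde T_j=T^0_j+d\widetilde L_j+\widetilde L_jd .$$
The family $(h_j)$ has class $1$ and cancels. By (3.3), $h_j$ differs from $-Q_j^1$ by causal operators. By (3.2), $\widetilde T_j$ differs from $T_j^1$ by causal operators. So both are causal.

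Finally, (3.2) gives $dh_j+h_jd=\widetilde T_{j+1}-\widetilde T_j$. For $u\in W^{1,p}(\mathbb R^n)$ we have $\widetilde T_ju\to u$ in distributions, since $T_j^0$ is a mollifier and $\widetilde L_j$ has $L^p$ operator norm $O(t_j)$. Summing over $j$ proves the identity on $W^{1,p}(\mathbb R^n)$. It extends by Lemma 3.1 and density. ∎

**Theorem 3.3.** *On every weakly Lipschitz pair there are operators $h$ and $K$ of order $-1$ on differential forms such that $dh+hd=1-K$.*

*Proof.* Let $\chi$ be smooth and supported in the interior of $U_0$, with $t_0$ small relative to the distance from $\operatorname{supp}\chi$ to $\partial U_0$. Write $u^0$ for the extension of $u$ by zero. We first show that $u\mapsto h(\chi u^0)|_\Omega$ has order $-1$, where $h$ comes from Lemma 3.2.

Let $u$ have coefficients in $\mathcal D_\Gamma$, and let $0\le k\le N$ be an integer. The form $u^0$ is smooth on $O=U\cap\{\Phi_1<0\}$, because $O\cap\partial\Omega\subset\Gamma$. The set $O$ is a bi-Lipschitz image of a box, so it is an $(\epsilon,\delta)$-domain. Jones' theorem [12] gives a bounded extension operator $W^{k,p}(O)\to W^{k,p}(\mathbb R^n)$ for such domains.

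Extending and cutting off near $\operatorname{supp}\chi$, we obtain $\tilde u$ with $\tilde u=\chi u^0$ on $O$ and $\|\tilde u\|_{W^{k,p}(\mathbb R^n)}\lesssim\|u\|_{W^{k,p}(\Omega)}$. The two inequalities in the definition of causality now play separate roles:

- The inequality for $\Phi_1$ shows that the values of $h_j(\chi u^0)$ on $\Omega$ depend only on the values of $\chi u^0$ on $O$. Thus $h_j(\chi u^0)=h_j\tilde u$ on $\Omega$.
- The inequality for $\Phi_n$ shows that the smooth form $h_j(\chi u^0)$ has compact support in $\{\Phi_n>0\}$. Thus its restriction to $\Omega$ has coefficients in $\mathcal D_\Gamma$.

By Lemma 3.1, our operator is bounded from $H^{k,p}_\Gamma$ to $H^{k+1,p}_\Gamma$.

The transposed kernels are causal for the chart $(-\Phi_n,\Phi_2,\dots,\Phi_{n-1},-\Phi_1)$ of the pair $(\Omega,\Gamma')$. The same argument therefore bounds the transposed operator from $H^{k,p'}_{\Gamma'}$ to $H^{k+1,p'}_{\Gamma'}$. Duality covers the negative integers, and interpolation covers the remaining $s$. All of this also applies to $\widetilde T_0$ in place of $h$.

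On $O$ we have $d(\chi u^0)=\chi(du)^0+d\chi\wedge u^0$. Hence, on $\Omega$,
$$d\,h(\chi u^0)+h(\chi(du)^0)=\chi u-\widetilde T_0(\chi u^0)-h(d\chi\wedge u^0).$$
The last two terms have order $-1$. Summing over a partition of unity on $\overline\Omega$ completes the proof. ∎

### 3.2. Transfer to the whole diagram

**Theorem 3.4.** *For every $N$ there are operators $P_\beta$ of order $-\ell$ from $E_{\beta^+}$-valued to $E_\beta$-valued fields, and finite-rank projections $\Pi_\lambda$ commuting with the arrows, such that*
$$u=\sum_{\beta\in\mathcal B(\lambda)}d^\lambda_\beta P_\beta d^{\beta^+}_\lambda u+\Pi_\lambda u,\qquad u\in H^{-N}\otimes E_\lambda.\tag{3.4}$$
*Each $\Pi_\lambda$ is bounded from $H^{-N}$ to $H^N$, and its range does not depend on $p$.*

*Proof.* We use the complex of Lemma 2.3 and write $J^{-1}=Y$. Call an operator *balanced* if its block from weight $w$ to weight $w'$ has order $w'-w$. Write $A\equiv A'$ if each such block of $A-A'$ has order $w'-w-1$. The arrows, $\delta$ and $\eta$ are balanced, and composition with balanced operators preserves $\equiv$.

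*Step 1. Contracting $J_{\mathcal N}^\bullet$.* We use a finite Neumann series, as in [5]. Let $g$ act on $\mathcal N\otimes X\otimes\Lambda^\bullet$ as $-h$ in the last two factors, with $h$ from Theorem 3.3. This is a balanced morphism, and
$$W:=\delta g+g\delta\equiv1-(d_zh+hd_z).$$
The last bracket lowers the degree in $z$, so $(1-W)^{n\ell+1}\equiv0$. Since $W$ commutes with $\delta$, the balanced morphism $g'=g\sum_{i=0}^{n\ell}(1-W)^i$ satisfies $\delta g'+g'\delta\equiv1$ on $J^\bullet_{\mathcal N}$.

Extend $g'$ by zero on the full boxes. It vanishes on $J^0$, and we set it to zero on $Y$. The chain map $F=1-\delta g'-g'\delta$ consists of balanced morphisms. It equals $1$ on $Y$, and $F\equiv0$ on $J_{\mathcal N}^\bullet$.

The projection of $J^k$ onto its full boxes is $[Q^0]$ for a balanced $Q^0$. Therefore, for each $k\ge0$,
$$F\equiv[Q]\quad\text{on }J^k,\qquad\text{with }Q=FQ^0\text{ balanced}.$$

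*Step 2. Descending to $Y$.* Let $0\le k\le n$. Suppose that $G$ is a chain map consisting of balanced morphisms, with $G=1$ on $Y$ and $G\equiv0$ on $J^j$ for $j>k$. For $k=n$ we may take $G=1$.

Define the balanced morphism $\phi=[\eta GQ]:J^k\to J^{k-1}$, and set $\phi=0$ in the other degrees. On $J^k$ we have $\delta G=G\delta\equiv0$. Hence
$$\delta\phi=[(1-\eta\delta)GQ]\equiv G[Q]\equiv GF .$$
So the chain map $G'=GF-\delta\phi-\phi\delta$ satisfies $G'\equiv0$ on $J^j$ for $j\ge k$. If $k\ge1$, then $G'=1$ on $Y$, and we repeat the step with $k-1$.

If $k=0$, then on $Y$ we have
$$1-\phi\delta=G'=\eta\delta G'=\eta G'\delta\equiv0 .$$
Thus $1\equiv[P']$ with $P'=\eta GQ\delta$. Being balanced, $P'$ has order $-\ell$.

*Step 3. A finite-rank remainder.* The morphism $K=1-[P']$ has order $-1$ at each vertex. Having started with a larger $N$, we may regard it as a compact operator on $H^{-N-2n,2}_\Gamma\otimes E_\lambda$. This space contains all the spaces in the statement.

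By Riesz's theory, for large $m$ this space is the direct sum of the finite-dimensional kernel of $(1-K)^m$ and the range of $(1-K)^m$. Let $\Pi$ project onto the kernel. Let $R$ be the inverse of $1-K$ on the range, and zero on the kernel.

Since $K$ is invertible on $\operatorname{ran}\Pi$, this space lies in the range of every power of $K$. It therefore lies in $H^{N,p}_\Gamma\otimes E_\lambda$ for every $p$. The identity
$$R=(1+K+\dots+K^{i-1})(1-\Pi)+K^iR,$$
with $i$ large, shows that $R$ has order $0$. The arrows commute with $K$, so they preserve both summands and commute with $\Pi$ and $R$. Finally,
$$1-\Pi=(1-K)R=[P'R],$$
and we take $P=P'R$. ∎

**Remark 3.5.** The geometry enters Steps 1 and 2 only through Theorem 3.3, and the conclusion of that theorem is also necessary. Indeed, let $(1^k)$ be the partition with $k$ parts equal to one. At these vertices $[P]=dh+hd$, with $h=P_{(1^{k-1})}d^{(\ell,1^{k-1})}_{(1^k)}$. So a Sobolev scale admits a homotopy with lower-order remainder for one $\ell$ if and only if it does so for every $\ell$.

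## 4. Regular decompositions, optimality, and right inverses

We treat all graph spaces at a vertex at once. Let $r$ be any real function on $\{\mu\in\mathbb Y:\mu\succ\lambda\}$, and define the Banach space
$$\mathcal H^r_\lambda=\mathcal H^{r,p}_{\Gamma,\lambda}=\{u\in X\otimes E_\lambda:\ d^\mu_\lambda u\in H^{r(\mu)}\otimes E_\mu\ \text{ for all }\mu\succ\lambda\}.$$
For $\nu\prec\lambda$, put
$$\vartheta(\nu)=\max\{r(\mu)+|\mu|:\ \mu\succ\lambda,\ \mu\succ\nu\},\qquad\bar r(\nu)=\vartheta(\nu)-|\nu|+\nu_n .$$
The function $\vartheta$ is nondecreasing and does not depend on $\nu_n$. Call $\beta\in\mathcal B(\lambda)$ *essential* if $\vartheta(\beta')>\vartheta(\beta)$ for every other $\beta'\in\mathcal B(\lambda)$ with $\beta'\ge\beta$.

If $r\equiv s$, then $\vartheta(\beta)=s+|\beta|+\ell$. In that case $\bar r\equiv s+\ell$, and every $\beta$ is essential. Below, $N$ is always large compared with the indices that occur.

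### 4.1. Regular decompositions

**Theorem 4.1.** *For every $\nu\prec\lambda$, the arrow $d^\lambda_\nu:H^{\bar r(\nu)}\otimes E_\nu\to\mathcal H^r_\lambda$ is bounded. There are bounded operators $S_\beta:\mathcal H^r_\lambda\to H^{\bar r(\beta)}\otimes E_\beta$ such that*
$$u=\sum_{\beta\ \rm essential}d^\lambda_\beta S_\beta u+\Pi u,\qquad u\in\mathcal H^r_\lambda .$$
*If $\lambda_n=0$, the last term can be absorbed into $S_\lambda$. Consequently,*
$$\mathcal H^r_\lambda=\sum_{\nu\prec\lambda}d^\lambda_\nu\big(H^{\bar r(\nu)}\otimes E_\nu\big),\tag{4.1}$$
*and $\mathcal D_\Gamma\otimes E_\lambda$ is dense in $\mathcal H^r_\lambda$.*

*Proof.* By (2.1), $d^\mu_\lambda d^\lambda_\nu$ either vanishes or equals $d^\mu_\nu$. In the second case $\bar r(\nu)-|\mu|+|\nu|\ge r(\mu)$. This proves the first claim.

Let $\beta\in\mathcal B(\lambda)$, and let $\mu$ attain the maximum defining $\vartheta(\beta)$. By (2.2),
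$$d^{\beta^+}_\lambda u=d^{\beta^+}_\mu d^\mu_\lambda u\in H^{\bar r(\beta)-\ell}\otimes E_{\beta^+}.$$
Thus $S_\beta=P_\beta d^{\beta^+}_\lambda$ is bounded into $H^{\bar r(\beta)}\otimes E_\beta$, and (3.4) is a decomposition over all of $\mathcal B(\lambda)$.

If $\beta$ is not essential, choose a maximal $\beta'\ge\beta$ in $\mathcal B(\lambda)$ with $\vartheta(\beta')=\vartheta(\beta)$. Then $\beta'$ is essential, $d^\lambda_\beta=d^\lambda_{\beta'}d^{\beta'}_\beta$, and $d^{\beta'}_\beta$ maps $H^{\bar r(\beta)}$ to $H^{\bar r(\beta')}$. So the term for $\beta$ merges with the term for $\beta'$.

The field $\Pi u$ lies in $H^{\bar r(\lambda)}\otimes E_\lambda$, and $\lambda$ is essential when $\lambda_n=0$. This gives the absorption and (4.1). Approximating each potential in (4.1) by fields with coefficients in $\mathcal D_\Gamma$ proves density. ∎

**Theorem 4.2.** *If $\beta$ is essential and $\epsilon>0$, then the subspace*
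$$Z=d^\lambda_\beta\big(H^{\bar r(\beta)+\epsilon}\otimes E_\beta\big)+\sum_{\nu\prec\lambda,\ \nu\ne\beta}d^\lambda_\nu\big(H^{\bar r(\nu)}\otimes E_\nu\big)$$
*has infinite codimension in $\mathcal H^r_\lambda$.*

*Proof.* Put $a=\bar r(\beta)$ and apply $d^{\beta^+}_\lambda$ to $Z$. The summand for $\nu$ is annihilated unless $\nu\ge\beta$. If $\nu\ge\beta$ and $\nu\neq\beta$, it is mapped into $H^{\vartheta(\nu)+\nu_n-|\beta^+|}$. Since $\beta$ is essential, $\vartheta(\nu)+\nu_n>\vartheta(\beta)$. Hence, for some $\epsilon'>0$,
$$d^{\beta^+}_\lambda Z\subset H^{a-\ell+\epsilon'}\otimes E_{\beta^+}.$$

Every closed ball in $\Omega$ supports some $w\in H^a\otimes E_\beta$ with $d^{\beta^+}_\beta w\notin H^{a-\ell+\epsilon'}\otimes E_{\beta^+}$. Otherwise the closed graph theorem would give
$$\|d^{\beta^+}_\beta w\|_{H^{a-\ell+\epsilon'}}\lesssim\|w\|_{H^a}$$
for all $w$ supported in that ball. On such fields these norms are equivalent to the ones on $\mathbb R^n$. Since $d^{\beta^+}_\beta$ is a nonzero operator of order $\ell$, the estimate fails for $w=\chi(x)\cos(\tau\xi\cdot x)v$ as $\tau\to\infty$, with suitable $\xi$ and $v$.

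Choose such fields $w_1,w_2,\dots$ in disjoint balls. The fields $d^\lambda_\beta w_i$ belong to $\mathcal H^r_\lambda$ and are linearly independent modulo $Z$. ∎

Taking $r\equiv s$ proves parts 1 and 2 of Theorem 1.1.

**Remark 4.3.** For $H_{\rm cd}$ we have $\mathcal B(210)=\{210,200,110,100\}$. These are the four terms of Example 2, and by Theorem 4.2 each is needed.

The spaces of [10, Section 4] correspond to $r(\lambda)=0$ and $r=-1$ elsewhere. For $\lambda=210$, exactly the first three partitions are then essential, so the three-term decomposition found there is also optimal.

For constant $r=s$, the right side of (4.1) depends only on $s+\ell$. So if $\lambda_1\le1$, the space for $(\ell,s)=(2,-1)$ equals the space for $(\ell,s)=(1,0)$. This identifies the first four entries of the table in Section 1.2.

### 4.2. Continuous right inverses

**Theorem 4.4.** *Each arrow $d^\lambda_\nu:\mathcal H^s_\nu\to\mathcal H^s_\lambda$ has closed range. On this range it has a bounded right inverse of order $|\nu|-|\lambda|$. The inclusion of the finite-dimensional diagram $\operatorname{ran}\Pi$ induces an isomorphism of defects.*

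*Proof.* Let $u$ be compatible. By (2.2), the terms of (3.4) with $\beta\notin\mathcal B(\nu)$ vanish. Therefore
$$u=d^\lambda_\nu Ru+\Pi u,\qquad R=\sum_{\beta\in\mathcal B(\lambda)\cap\mathcal B(\nu)}d^\nu_\beta P_\beta d^{\beta^+}_\lambda .$$
The operator $R$ has order $|\nu|-|\lambda|$. It is bounded from $\mathcal H^s_\lambda$ to $\mathcal H^s_\nu$ by Theorem 4.1.

Since $\Pi$ is a morphism, a compatible $u$ lies in the range exactly when $\Pi u\in d^\lambda_\nu\operatorname{ran}\Pi_\nu$. This proves the claims about closedness and defects. A right inverse is $R+R_0\Pi$, where $R_0$ is a linear right inverse of $d^\lambda_\nu:\operatorname{ran}\Pi_\nu\to d^\lambda_\nu\operatorname{ran}\Pi_\nu$. ∎

## 5. Cohomology

By Theorem 4.4, the defect does not depend on $s$ or $p$. Letting $s\to-\infty$ shows that it also equals the defect in the diagram $Y_\lambda=X\otimes E_\lambda$.

For $\ell=1$, this identifies the cohomology $\mathfrak H^k$ of $(X\otimes\Lambda^\bullet,d)$, for $k\ge1$, with the cohomology of the $L_2$ de Rham complex with boundary conditions on $\Gamma$. Gol'dshtein, Mitrea and Mitrea [9] proved that on a weakly Lipschitz pair the latter has dimension $b_k$.

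**Theorem 5.1.** *The defect of $d^\lambda_\nu$ has dimension $\sum_{k=1}^nb_k\,m_k(\nu,\lambda)$.*

*Proof.* For any diagram $Y'$, the defect is the middle cohomology of
$$Y'_\nu\longrightarrow Y'_\lambda\longrightarrow\bigoplus_{\mu\succ\lambda,\ \mu\not\succ\nu}Y'_\mu.\tag{5.1}$$
On a box $[\alpha,\omega]$, it is one-dimensional if
$$\lambda\in[\alpha,\omega],\qquad\nu\notin[\alpha,\omega],\qquad\nu\prec\omega,\tag{5.2}$$
and it is zero otherwise. By (2.2), it vanishes on full boxes.

*Step 1. Extending the complex.* As in the construction of Tate cohomology, we extend (5.1) indefinitely in both directions. The result is a complex $C^\bullet(Y')$, with $C^0(Y')=Y'_\lambda$, that is exact on every full box. Each term is a finite sum of vertex spaces, and each map is a matrix of multiples of arrows.

To construct it, let $C$ be such a term and let $F=[\beta,\beta^+]$. By (2.2), the elements of $C(F)$ correspond bijectively to the matrices of arrows $Y'_\beta\to C(Y')$. Likewise, the functionals on $C(F)$ correspond to the matrices of arrows $C(Y')\to Y'_{\beta^+}$. Both correspondences respect composition.

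For each full box, choose a basis of the kernel of the leftmost map. The corresponding matrices, taken together, give a new term on the left. Bases of the annihilators of the range of the rightmost map give a new term on the right. Now iterate.

For a bounded complex $A^\bullet$ of diagrams, let $\mathbb H^j(A^\bullet)$ be the cohomology of the total complex of $C^\bullet(A^\bullet)$. Each $C^i$ is an exact functor, so short exact sequences give long exact sequences for $\mathbb H$. Moreover, $\mathbb H$ vanishes on exact bounded complexes, and on bounded complexes whose terms are sums of full boxes tensored with vector spaces. Lemma 2.3 therefore gives
$$\text{defect of }Y=\mathbb H^0(Y)\cong\mathbb H^0(J^\bullet)\cong\mathbb H^0(J^\bullet_{\mathcal N}).$$

*Step 2. Untwisting.* We conjugate by an exponential, as in [4]. The finite series $e^{x\cdot\partial_z}$ is an automorphism of each diagram $J^k_{\mathcal N}$, because $X$ is closed under multiplication by polynomials. It satisfies $\delta e^{x\cdot\partial_z}=-e^{x\cdot\partial_z}d_x$.

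Thus $J^\bullet_{\mathcal N}$ is isomorphic to the tensor product of $\mathcal N$ with the de Rham complex of $X$. A complex of vector spaces is homotopy equivalent to its cohomology, so
$$\mathbb H^0(J^\bullet_{\mathcal N})\cong\bigoplus_{k=0}^n\ \bigoplus_{\rho_1<\ell}\mathfrak H^k\otimes E_\rho\otimes\mathbb H^{-k}(B^0_\rho).\tag{5.3}$$

*Step 3. Shifting boxes.* Put $\rho_0=\ell-1$ and $\rho_{n+1}=0$. Let $B^k_\rho$ be the box of all $\mu$ with
$$\rho_i+1\le\mu_i\le\rho_{i-1}+1\quad(i\le k),\qquad\rho_{i+1}\le\mu_i\le\rho_i\quad(i>k).$$
For $k=0$ this agrees with the earlier definition. For $1\le k\le n$, the boxes $B^{k-1}_\rho$ and $B^k_\rho$ are the lower and upper parts of a full box $F$, split along the $k$th coordinate. The exact sequences
$$0\to B^k_\rho\to F\to B^{k-1}_\rho\to0$$
give $\mathbb H^{-k}(B^0_\rho)\cong\mathbb H^0(B^k_\rho)$.

We evaluate this space by (5.2). For $k=0$ it vanishes, since $B^0_\rho$ consists of all partitions that interlace its top corner $\rho$.

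For $k\ge1$, the boxes $B^k_\rho$ and $F$ have the same top corner $\omega$. By (2.2), $\nu\prec\omega$ means $\nu\in F$. So $\mathbb H^0(B^k_\rho)$ is one-dimensional if $\nu\in B^{k-1}_\rho$ and $\lambda\in B^k_\rho$, and is zero otherwise. These two conditions are the inequalities (1.4). Substitution into (5.3) completes the proof. ∎

Together with Theorem 4.4, this proves part 3 of Theorem 1.1.

**Corollary 5.2.** *For $n=3$ and $\ell=2$, the defects have the following dimensions.*

| operator | arrow | dimension |
|---|---|---|
| hess; dev grad | $000\to200$; $110\to210$ | $4b_1$ |
| def | $100\to200$ | $6b_1$ |
| curl; sym curl | $200\to210$; $210\to220$ | $4b_2$ |
| inc | $200\to220$ | $6b_2$ |
| div; div div | $210\to211$; $220\to222$ | $4b_3$ |
| div | $220\to221$ | $6b_3$ |
| curl def | $100\to210$ | $3b_1+b_2$ |
| grad div | $110\to211$ | $b_1+b_3$ |
| curl div | $210\to221$ | $b_2+3b_3$ |

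*Proof.* Evaluate (1.4), using $\dim E_{000}=\dim E_{111}=1$ and $\dim E_{100}=\dim E_{110}=3$. ∎

Under the hypotheses of [10], $b_1=b_2=0$. Also $b_3=1$ when $\Gamma=\partial\Omega$, and $b_3=0$ when $\Gamma=\emptyset$. The terms containing $b_3$ count the polynomial moment conditions imposed there.

## 6. Duality

The modules $E_\lambda$ and $E_{\lambda^*}$ have a nondegenerate $SL_n$-invariant pairing, and $\nu\prec\lambda$ holds exactly when $\lambda^*\prec\nu^*$. The formal transpose $(d^\lambda_\nu)^t$ is a nonzero equivariant operator. By Pieri's rule, it is a nonzero multiple of $d^{\nu^*}_{\lambda^*}$.

Given $r$ as in Section 4, define $r^*(\nu^*)=-\bar r(\nu)$ for $\nu\prec\lambda$.

**Theorem 6.1.** *The integral pairing extends to an identification*
$$\big(\mathcal H^{r,p}_{\Gamma,\lambda}\big)^*=\mathcal H^{r^*,p'}_{\Gamma',\lambda^*}$$
*with equivalent norms.*

*Proof.* *Step 1. From functionals to fields.* Let $L$ be a bounded functional on $\mathcal H^r_\lambda$. By Theorem 4.1, its restriction to $H^{\bar r(\lambda)}\otimes E_\lambda$ is represented by some $f\in H^{-\bar r(\lambda),p'}_{\Gamma'}\otimes E_{\lambda^*}$. By density, $f$ determines $L$.

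For $\nu\prec\lambda$ and $w\in\mathcal D_\Gamma\otimes E_\nu$, Theorem 4.1 also gives
$$|\langle(d^\lambda_\nu)^tf,w\rangle|=|L(d^\lambda_\nu w)|\lesssim\|L\|\,\|w\|_{H^{\bar r(\nu)}}.$$
Hence $f\in\mathcal H^{r^*,p'}_{\Gamma',\lambda^*}$, with norm at most a constant times $\|L\|$.

*Step 2. From fields to functionals.* Let $f\in\mathcal H^{r^*,p'}_{\Gamma',\lambda^*}$ and $u\in\mathcal D_\Gamma\otimes E_\lambda$. The potentials $S_\beta u$ are regular to an order that can be made arbitrarily large by the choice of $N$. We may therefore transpose the arrows in the decomposition of Theorem 4.1:
$$\langle f,u\rangle=\sum_\beta\langle(d^\lambda_\beta)^tf,S_\beta u\rangle+\langle f,\Pi u\rangle .$$
The right side is bounded by a constant times $\|f\|_{\mathcal H^{r^*,p'}_{\Gamma',\lambda^*}}\|u\|_{\mathcal H^r_\lambda}$. By density, $f$ extends uniquely to a bounded functional on $\mathcal H^r_\lambda$. The two constructions are inverse to each other. ∎

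For $r\equiv s$ we have $r^*\equiv-s-\ell$, which proves part 4 of Theorem 1.1. The index is self-dual precisely when $s=-\ell/2$. This accounts for the role of $H^{-1}$ in a 2-complex.

Taking $(n,\ell,s,p)=(3,2,-1,2)$ and $\Gamma=\partial\Omega$, and passing to quotients and annihilators of the polynomial spaces, recovers the duality theorem of [10].
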